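\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,euscript}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Construction}[Proposition]{Construction}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\X}{\EuScript{X}}
\newcommand{\Y}{\EuScript{Y}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\cZ}{\EuScript{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\CM}{\mathbf{Chow}_\infty}
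\newcommand{\gm}{\mathrm{gm}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[The Chow weight structure for stacks with arbitrary stabilizers]{The Chow weight structure for geometric motives of stacks with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Chow weight structure on $\DM_{\gm}(\X,\Q)$ for algebraic stacks $\X$ of finite type over an excellent base, with no condition on the stabilizers or on the characteristic. It is bounded below, and it is bounded exactly when the stabilizers are affine. In characteristic $0$ we identify its heart with Chow motives for quotients by arbitrary algebraic groups. We also show that rational coefficients are needed: over an algebraically closed field, a stack with a non-affine stabilizer has no Chow weight structure with coefficients in a proper subring of $\Q$.
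\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weight structures are due to Bondarko \cite{Bon10} and Pauksztello \cite{Pau}. Motives over a scheme carry a Chow weight structure, by H\'ebert \cite{Heb} and Bondarko \cite{Bon14} for rational coefficients and by Bondarko and Ivanov \cite{BI} in equal characteristic with the characteristic inverted. Answering a question raised in \cite{SVW} and \cite{ES}, Aranha and Chowdhury \cite{AC} constructed such a weight structure on $\DM_{\gm}([X/G],\Lambda)$, where $X$ is quasi-projective over a field of characteristic $0$ and $G$ is affine. They also announced an extension to stacks with affine stabilizers. Related results are those of Landim \cite{Lan} on $K$-motives of tame quotient stacks and of Tubach \cite{Tub} on mixed Hodge modules.

The results on weights in these works concern affine stabilizers, and for a good reason. If $E$ is an elliptic curve then $H^2(BE)$ has weight $1$, and the decomposition theorem fails for $\mathrm{pt}\to BE$. This is Drinfeld's example, see \cite{Sun}. For motives it means that objects which are pure on every chart can have nontrivial extensions. The purpose of this article is to determine when a Chow weight structure exists nevertheless.

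We let $\DM_{\gm}(\X,\Lambda)$ be the thick subcategory of $\DM(\X,\Lambda)$ generated by the objects $f_!1_\Y(n)$ with $f:\Y\to\X$ representable. In the setting of \cite{AC} this is the category studied there (Remark \ref{rem:comparison}). We call a weight structure a \emph{Chow weight structure} if pullback along every smooth morphism from an affine scheme $T$ is weight-exact for the usual Chow weight structure on $T$. Our first main theorem is

\begin{introthm}\label{thm:A}
Let $\X$ be a stack of finite type over a separated excellent scheme of finite dimension. Then $\DM_{\gm}(\X,\Q)$ admits a Chow weight structure $w_{\mathrm{Chow}}$ with the following properties.
\begin{enumerate}
\item A motive has weights $\geq0$ if and only if its pullbacks to all smooth charts do.
\item The motives of weights $\leq0$ are generated under extensions and retracts by the objects $f_!1_\Y(n)[2n-i]$, where $i\geq0$, $f:\Y\to\X$ is representable, and $\Y$ has affine stabilizers.
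\item It is bounded below. It is bounded if and only if $\X$ has affine stabilizers.
\end{enumerate}
The same holds for the category $\DM_c(\X,\Q)$ of all constructible motives.
\end{introthm}

The second theorem describes the heart. Let $\CM(\X,\Lambda)$ consist of the retracts of finite sums of objects $f_*1_\Y(n)[2n]$, where $f:\Y\to\X$ is proper and representable and $\Y$ is smooth with affine stabilizers.

\begin{introthm}\label{thm:B}
Let $k$ be algebraically closed of characteristic $0$, and suppose that $\X$ admits a proper representable surjection from a stack with affine stabilizers. For instance, $\X$ may be the quotient of an algebraic space by any algebraic group. Then the heart of $w_{\mathrm{Chow}}$ is $\CM(\X,\Q)$.
\end{introthm}

The theorem of \cite{AC} allows any coefficient ring, so one would like to remove the word ``rational'' from Theorem \ref{thm:A}. This is impossible, and it fails for every stack with a non-affine stabilizer.

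\begin{introthm}\label{thm:C}
Let $k$ be algebraically closed of exponential characteristic $p$, and let $\Z[1/p]\subseteq\Lambda\subsetneq\Q$. If $\X$ has a non-affine stabilizer, then $\DM_{\gm}(\X,\Lambda)$ admits no Chow weight structure, bounded or not.

If $k$ has characteristic $0$ and $\Lambda$ is any subring of $\Q$, then $\DM_{\gm}(\X,\Lambda)$ admits a Chow weight structure if and only if $\Lambda=\Q$ or $\X$ has affine stabilizers.
\end{introthm}

The idea behind Theorem \ref{thm:A} is to prescribe only one half of the weight structure on charts. Weight decompositions then descend along proper surjections, and every stack is generically dominated by the classifying stack of a split solvable group. No resolution of singularities is needed beyond what enters the theory for schemes. Several ingredients are borrowed. The gluing argument is Bondarko's \cite[\S8.2]{Bon10}. The approximation of quotient stacks is Totaro's \cite{Tot}, and it is used for a similar purpose in \cite{AC}. Reduction to tori is a familiar device for weights on stacks \cite{Sun,Tub}. Our treatment of Chow motives for affine stabilizers follows the strategy of \cite{AC}.

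The article is organized as follows. Section \ref{sec:DM} collects what we use about motives. In Section \ref{sec:descent} we define pointwise weights and prove descent statements for them. Section \ref{sec:geometric} introduces geometric motives and describes the generic structure of a stack. In Section \ref{sec:mapping} we prove connectivity of mapping spectra for affine stabilizers, and construct the classes that violate it otherwise. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:weights}, \ref{sec:chow} and \ref{sec:integral}.

\subsection{Open questions}
We do not know whether every stack has a cover as in Theorem \ref{thm:B}. In positive characteristic we identify the heart with Chow motives only for classifying stacks (Corollary \ref{cor:BG}); Theorem \ref{thm:main}(2) describes it in general, but less explicitly. We do not treat integral coefficients for affine stabilizers in positive characteristic. Theorem \ref{thm:C} says nothing about torsion coefficients.

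\subsection{Notation}
The base $B$ is a separated excellent Noetherian scheme of finite Krull dimension. A \emph{stack} is an algebraic stack of finite type over $B$ with quasi-compact separated diagonal, and schemes are of finite type over $B$. \emph{Representable} means representable by algebraic spaces. Either $\Lambda=\Q$, or $B=\Spec k$ and $\Lambda$ is a commutative ring in which the exponential characteristic of $k$ is invertible. We often omit $\Lambda$.

We write $M\tw n=M(n)[2n]$, $\Map$ for mapping spectra, and $\Hom=\pi_0\Map$. The \emph{envelope} of a class of objects is the smallest class containing it and $0$ that is closed under extensions and retracts. Weights are indexed homologically, so $[1]$ raises them by one.

\section{DM for algebraic stacks}\label{sec:DM}

For a scheme $T$ let $\DM(T,\Lambda)$ be the $\infty$-category of modules over the motivic Eilenberg--MacLane spectrum $H\Lambda$. These are Beilinson motives if $\Lambda=\Q$ \cite{CD19}, and $cdh$-motives if $B$ is a field \cite{CD15}. For a stack $\X$ let $\DM(\X,\Lambda)$ be the limit of the $\DM(T,\Lambda)$ over all smooth $T\to\X$. Every field-valued point of $\X$ lifts to such a $T$ \cite[Thm.~6.3]{LMB}. So $\X$ is Nis-loc \cite[\S2.1]{CDA}, and this is the category of \cite[\S2]{AC}.

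We use the following formalism, for which see \cite{AC,Cho,CDA,KR,RS}.
\begin{itemize}
\item There are adjoint functors $(f^*,f_*)$ for all $f$, and $(f_!,f^!)$ for representable $f$. They satisfy base change and the projection formula, and $f_!\simeq f_*$ if $f$ is proper.
\item If $f$ is smooth and representable of relative dimension $d$, then $f^!\simeq f^*\tw d$, and $f^*$ has the left adjoint $f_\#\simeq f_!\tw d$. Pullback to a vector bundle is fully faithful.
\item Localization holds. So for a finite stratification $j_\alpha:\X_\alpha\to\X$ by reduced substacks, any $M$ is an iterated extension of the $j_{\alpha!}j_\alpha^*M$, and also of the $j_{\alpha*}j_\alpha^!M$.
\item Descent holds for smooth covers with Nisnevich-local sections. If $\Lambda=\Q$ it holds for all smooth covers, and motives are invariant under finite universal homeomorphisms and purely inseparable extensions of the ground field.
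\end{itemize}

Suppose $B=\Spec k$ with $k$ algebraically closed, and $\Lambda\subseteq\Z_{(\ell)}$ for a prime $\ell$. \'Etale sheafification and reduction modulo $\ell^r$ give, by rigidity \cite{CD16}, realization functors
\[
\rho_r:\DM(\X,\Lambda)\longrightarrow D(\X_{\text{\'et}},\Z/\ell^r).
\]
They are symmetric monoidal and commute with colimits, with $f^*$ and with $f_\#$. The target satisfies descent for all smooth covers.

About weights we need only the case of affine schemes.

\begin{Theorem}[{\cite{Heb}, \cite[\S2.3]{Bon14}, \cite[\S2]{BI}}]\label{thm:schemes}
For an affine scheme $T$, the category $\DM_c(T)$ of compact objects has a bounded weight structure, stable under the twists $\tw n$, with the following properties.
\begin{enumerate}
\item For a morphism $g$ of affine schemes, $g^*,g_!,g_*,g^!$ preserve compact objects. The first two preserve weights $\leq0$, and the last two preserve weights $\geq0$.
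\item $\DM_c(T)_{w\leq0}$ is the envelope of the objects $g_!1_Z\tw n[-i]$ with $g:Z\to T$, $Z$ affine, $n\in\Z$ and $i\geq0$.
\item If $T$ is regular then $1_T$ lies in the heart. Over a perfect field the heart is the category of Chow motives.
\end{enumerate}
\end{Theorem}

\section{Descent results}\label{sec:descent}

A \emph{test scheme} of $\X$ is a morphism $t:T\to\X$ from an affine scheme. It is a \emph{chart} if $t$ is smooth.

\begin{Definition}
A motive $M\in\DM(\X)$ is \emph{constructible} if $t^*M$ is compact for every test scheme $t$. Such motives form a thick subcategory $\DM_c(\X)$. We write $M\preceq n$ if every $t^*M$ is compact of weights $\leq n$. We write $M\succeq n$ if every $t^!M$ is compact of weights $\geq n$.
\end{Definition}

Both conditions are stable under extensions and retracts. On an affine scheme they recover the usual weights. We always have $1_\X\preceq0$.

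A family of representable morphisms $u_i:\X_i\to\X$ is \emph{covering} if every field-valued point of $\X$ lifts to some $\X_i$. When $\Lambda=\Q$ we allow a finite extension of the field before lifting. Stratifications are covering, and so is the family of all charts. When $\Lambda=\Q$, every jointly surjective family is covering.

\begin{Lemma}\label{lem:local}
Let $\{u_i\}$ be a covering family and $M\in\DM(\X)$.
\begin{enumerate}
\item $M$ is constructible if and only if all $u_i^*M$ are, and $M\preceq0$ if and only if all $u_i^*M\preceq0$.
\item $M\succeq0$ if and only if all $u_i^!M\succeq0$.
\item $M$ is constructible if and only if $t^!M$ is compact for every test scheme $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $t:T\to\X$ be a test scheme. Lift generic points, spread out, and use Noetherian induction. This gives a stratification of $T$ by affine schemes $j:T_\alpha\to T$ and finite surjections $g:T'_\alpha\to T_\alpha$ such that each $v=tjg$ factors through some $u_i$. Here $g$ is the identity unless $\Lambda=\Q$. In that case it is a composite of a finite universal homeomorphism and a finite \'etale surjection. In both cases the unit $\id\to g_*g^*$ and the counit $g_*g^!\to\id$ split.

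So $t^*M$ lies in the envelope of the $(jg)_!v^*M$, and $t^!M$ lies in the envelope of the $(jg)_*v^!M$. Theorem \ref{thm:schemes}(1) now gives the nontrivial directions of (1) and (2).

For (3), take the family of all charts. If $M$ is constructible and $v=uh$ with $u$ a chart, then $v^!M\simeq h^!u^*M\tw d$ is compact. Hence so is $t^!M$. The converse follows from (1), since $u^*$ and $u^!$ differ by a twist.
\end{proof}

In particular both conditions can be tested on charts. So a weight structure on a stable subcategory of $\DM_c(\X)$ is a Chow weight structure if and only if its objects of weights $\leq0$ are $\preceq0$ and its objects of weights $\geq0$ are $\succeq0$.

\begin{Proposition}\label{prop:functors}
Let $f$ be representable. Then $f^*,f_!,f_*,f^!$ preserve constructibility. The first two preserve the condition $\preceq0$, and the last two preserve $\succeq0$. If $f$ is smooth then $f^*$ preserves $\succeq0$ as well.

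If $\Lambda=\Q$, every constructible $M$ satisfies $M\succeq a$ and $M\preceq b$ for some integers $a,b$.
\end{Proposition}

\begin{proof}
For $f^*$ and $f^!$ use the definitions and Lemma \ref{lem:local}(3). For $f_!$ and $f_*$, base change reduces us to the case where the target is an affine scheme. The source is then an algebraic space. Stratify it by affine schemes and apply Theorem \ref{thm:schemes}(1). For the last assertion, apply Lemma \ref{lem:local} to one surjective chart.
\end{proof}

The next lemma is the place where rational coefficients matter most.

\begin{Lemma}\label{lem:proper}
Let $\Lambda=\Q$, let $p:\X'\to\X$ be proper, surjective and representable, and let $M\succeq0$ on $\X$. Then the cofiber of the counit $p_*p^!M\to M$ is $\succeq1$.

Consequently, if $L\to p^!M$ has cofiber $\succeq1$, then so does the adjoint map $p_*L\to M$.
\end{Lemma}

\begin{proof}
The test schemes $t:T\to\X$ that lift to $\X'$ form a covering family. For such a $t$, base change identifies $t^!$ of the counit with the counit for $\X'\times_\X T\to T$. This morphism has a section, so that counit is a split epimorphism. Its cofiber is therefore a retract of $t^!p_*p^!M[1]$, which has weights $\geq1$. Now use Lemma \ref{lem:local}(2). The last assertion follows from the octahedral axiom, as $p_*$ preserves $\succeq1$.
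\end{proof}

\section{Geometric motives}\label{sec:geometric}

\begin{Definition}
Let $\DM_{\gm}(\X)$ be the thick subcategory generated by the objects $f_!1_\Y(n)$ with $f:\Y\to\X$ representable and $n\in\Z$. Let $\DM_{\aff}(\X)$ be the thick subcategory generated by those for which $\Y$ has affine stabilizers. Let $\sA(\X)$ be the envelope of the objects
\[
f_!1_\Y\tw n[-i],\qquad \Y\text{ with affine stabilizers},\ n\in\Z,\ i\geq0 .
\]
\end{Definition}

We have $\sA(\X)\subseteq\DM_{\aff}(\X)\subseteq\DM_{\gm}(\X)\subseteq\DM_c(\X)$, and all objects of $\sA(\X)$ are $\preceq0$. For representable $f$, the functors $f_!$ and $f^*$ preserve $\sA$, $\DM_{\aff}$ and $\DM_{\gm}$; for $f^*$ this is base change.

We do not restrict to quasi-projective morphisms. For a nonzero abelian variety $A$, the basic morphism $\Spec k\to BA$ is not quasi-projective.

\begin{Lemma}\label{lem:generic}
Let $\X$ be reduced and nonempty. There are a nonempty open $\U\subseteq\X$ which is a gerbe over an integral affine scheme $S$, a finite surjection $S'\to S$ with $S'$ integral, and flat $S'$-group schemes $H\subseteq G\subseteq\Gamma$ such that:
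\begin{enumerate}
\item $\U\times_SS'\simeq B\Gamma$;
\item $G$ is smooth with connected fibers, $\Gamma/G$ is finite, and $G$ is an extension of an abelian scheme $A$ by an affine group;
\item $H\simeq\Gm^d\times\bA^e$ as an $S'$-scheme, and $\Gamma/H$ is proper over $S'$.
\end{enumerate}
In particular $p:BH\to\U$ is proper, surjective and representable.
\end{Lemma}

\begin{proof}
A dense open substack of $\X$ is a gerbe \cite[Tag 06RC]{Stacks}. After shrinking, it is a gerbe over an integral affine scheme $S$. Over an algebraic closure of the function field of $S$ it becomes $B\Gamma$ for a group scheme $\Gamma$ of finite type. Put $G=\Gamma^0_{\mathrm{red}}$. By Chevalley's theorem, $G$ is an extension of an abelian variety by a smooth connected affine group. Let $H$ be a Borel subgroup of the latter. Then (1)--(3) hold over the algebraic closure. They descend to a finite extension of the function field and spread out after shrinking $S$.
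\end{proof}

A \emph{Jacobian pair} $(G,\varphi)$ over a field consists of a smooth connected algebraic group $G$ and a nonzero homomorphism $\varphi:G\to J$. Here $J$ is the Jacobian of a smooth projective geometrically connected curve $C$ with a rational point.

\begin{Lemma}\label{lem:point}
Suppose that $\X$ has a non-affine stabilizer. Then there are a field $k'$ with $\Spec k'$ of finite type over $B$, a Jacobian pair $(G,\varphi)$ over $k'$, and a representable morphism $f:BG\to\X$.

If $B=\Spec k$ with $k$ algebraically closed, we can arrange that the diagonal of $f$ is a nil-immersion onto an open and closed substack of $BG\times_\X BG$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:generic} to the reduced closure of a point with non-affine stabilizer. Then $A\neq0$. Pass to the fiber over a closed point $s\in S'$. Over an algebraically closed field the dual of $A_s$ is a quotient of a Jacobian. So after a finite extension of $k(s)$ there is a nonzero homomorphism $A_s\to J$. Let $f$ be the composite $BG_s\to B\Gamma_s\to\X$.

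In the last case $B\Gamma_s\to\X$ is an immersion. Hence $BG_s\times_\X BG_s=[(\Gamma_s/G_s)/G_s]$, and $\Gamma_s/G_s$ is finite.
\end{proof}

\section{Mapping spectra}\label{sec:mapping}

\subsection{Connectivity for affine stabilizers}

\begin{Proposition}\label{prop:orth}
Suppose that $\X$ has affine stabilizers. If $M\preceq0$ and $N\succeq1$, then $\Hom(M,N)=0$.
\end{Proposition}

\begin{proof}
Since $\Hom(j_!j^*M,N)=\Hom(j^*M,j^!N)$, we may pass to the strata of a stratification. By Theorem \ref{thm:schemes}, this proves the statement for algebraic spaces. A stack with affine stabilizers is stratified by stacks $[Y/GL_n]$ with $Y$ quasi-affine \cite[Prop.~2.6]{HR}. So let $\X=[Y/GL_n]$.

For $a\geq n$ let $E_a$ be the scheme of $n\times a$ matrices of rank $n$, and embed $E_a$ in $E_{a+1}$ by adding a zero column. Then $X_a=(Y\times E_a)/GL_n$ is an algebraic space, and $q_a:X_a\to\X$ is smooth. We claim that
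\[
\colim_a q_{a\#}1\longrightarrow 1_\X
\]
is an equivalence. This can be checked on $Y$, because $Y\to\X$ has Zariski-local sections. There it holds because $E_a\to E_{a+n}$ is $\bA^1$-homotopic to a constant map, through $v\mapsto(v,tI)$ followed by $v\mapsto(tv,I)$.

By the projection formula, $\Map_\X(M,N)\simeq\lim_a\Map_{X_a}(M,N)$; we omit pullbacks from the notation. The groups $\Hom_{X_a}(M,N)$ vanish. By the Milnor sequence it remains to show that
\[
\Hom_{X_{a+1}}(M,N[-1])\longrightarrow\Hom_{X_a}(M,N[-1])
\]
is surjective. The map $X_a\to X_{a+1}$ is the zero section of the vector bundle $(Y\times E_a\times\bA^n)/GL_n$ over $X_a$, followed by an open immersion into $X_{a+1}$. Restriction along the zero section is bijective by homotopy invariance. Let $i$ be the closed complement of the open immersion. The next term in the localization sequence is $\Hom(i^*M,i^!N)$, and it vanishes by the case of algebraic spaces.
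\end{proof}

\begin{Corollary}\label{cor:orth}
On any stack, $\Hom(L,N)=0$ for $L\in\sA(\X)$ and $N\succeq1$.
\end{Corollary}

\begin{proof}
We have $\Hom(f_!1_\Y\tw n[-i],N)=\Hom(1_\Y\tw n[-i],f^!N)$. This vanishes by Proposition \ref{prop:orth} on $\Y$.
\end{proof}

\subsection{Classes coming from abelian varieties}

\begin{Construction}\label{con:x}
Let $(G,\varphi)$ be a Jacobian pair over a perfect field $k$, and let $\Lambda\subseteq\Q$. Write $M(C)=1\oplus P\oplus1\tw1$. The Chow motive $P$ is represented by the homotopy invariant sheaf with transfers $J\otimes\Lambda$ \cite[Thm.~3.4.2]{Voe}. We also write $P$ for its pullbacks.

The homomorphism $\varphi$ defines a $J$-torsor on $BG$. Let $V\to BG$ be a smooth surjection from a scheme on which this torsor is trivial, and let $V_\bullet$ be its \v Cech nerve. A trivialization gives a simplicial map from $V_\bullet$ to the bar construction of $J$. The normalized complex of the latter is $J[1]$. We obtain a class
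\[
x:\colim M(V_\bullet)\longrightarrow P[1].
\]

Now let $k$ be algebraically closed and $\Lambda\subseteq\Z_{(\ell)}$. The \'etale sheafification of $x$ is the \v Cech class of the torsor, and $\rho_r(P)=J[\ell^r][1]$. So, up to sign,
\[
\xi_r:=\rho_r(x)\in H^2_{\text{\'et}}(BG,J[\ell^r])
\]
is the boundary of the torsor in the Kummer sequence of $J$.
\end{Construction}

\begin{Lemma}\label{lem:xi}
Let $k$ be algebraically closed and $m,n\geq1$. There are an integer $r$ and a smooth morphism $t:T\to BG$ from a scheme such that $m\cdot t^*\xi_r^{\otimes n}\neq0$.
\end{Lemma}

\begin{proof}
Let $Z$ be the reduced identity component of the center of $G$. By Rosenlicht's theorem \cite{Ros}, $Z$ surjects onto the maximal abelian quotient of $G$. So $\varphi(Z)$ is a nonzero abelian variety, and the map of Tate modules $T_\ell Z\to T_\ell J$ is nonzero. Choose $g=(g_r)\in T_\ell Z$ not divisible by $\ell$, and $\lambda:T_\ell J\to\Z_\ell$, such that $a=\lambda\varphi(g)\neq0$.

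The element $g_r$ generates a subgroup $F\simeq\Z/\ell^r$ of $G$. The restriction of $\xi_r$ to $BF$ is the boundary of $\varphi|_F\in H^1(F,J(k))$. Under $H^2(F,J[\ell^r])\simeq J[\ell^r]$ this is $\pm\varphi(g_r)$. Hence $\lambda^{\otimes n}$ sends $\xi_r^{\otimes n}|_{BF}$ to $a^n$ times a generator of $H^{2n}(F,\Z/\ell^r)\simeq\Z/\ell^r$. Take $r$ so large that $ma^n\not\equiv0\pmod{\ell^r}$.

Let $F$ act on $\bA^{n+1}\setminus0$ through a faithful character, and let $T$ be the quotient. Then $T\to BF\to BG$ is smooth. The map $H^{2n}(BF)\to H^{2n}(T)$ is injective, because $\bA^{n+1}\setminus0$ has no cohomology in degrees $1,\dots,2n$.
\end{proof}

\begin{Corollary}\label{cor:nonzero}
For a Jacobian pair over any field and every $n\geq1$, we have $\Hom_{\DM(BG,\Q)}(1,P^{\otimes n}[n])\neq0$.
\end{Corollary}

\begin{proof}
We may pass to the perfect closure $k$ of the field. Apply Construction \ref{con:x} with $V=\Spec k$ and $\Lambda=\Z[1/p]$, where $p$ is the exponential characteristic. Using the diagonal we obtain $x^{\otimes n}:\colim M(V_\bullet)\to P^{\otimes n}[n]$. By descent, its rationalization is an element of the group in question.

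Suppose this element vanishes. It then vanishes over $\bar k$. The $2n$-skeleton of $M(V_\bullet)$ is compact, so the restriction of $x^{\otimes n}$ to it is killed by some $m\geq1$. \'Etale cohomology of $BG$ in degree $2n$ injects into that of the $2n$-skeleton. Hence $m\xi_r^{\otimes n}=0$ for all $r$, for any prime $\ell\neq p$. This contradicts Lemma \ref{lem:xi}.
\end{proof}

\section{Weight structures}\label{sec:weights}

A \emph{weight structure} on a stable $\infty$-category $\mathscr C$ is a pair of retract-closed subcategories $\mathscr C_{w\leq0}$ and $\mathscr C_{w\geq0}$, stable under $[-1]$ and $[1]$ respectively, satisfying two axioms. First, $\Hom(\mathscr C_{w\leq0},\mathscr C_{w\geq1})=0$. Second, every object $M$ fits in a cofiber sequence $L\to M\to M'$ with $L\in\mathscr C_{w\leq0}$ and $M'\in\mathscr C_{w\geq1}$. Here $\mathscr C_{w\geq n}=\mathscr C_{w\geq0}[n]$, and similarly for $\mathscr C_{w\leq n}$. The weight structure is \emph{bounded below} if every object lies in some $\mathscr C_{w\geq n}$. It is \emph{bounded} if moreover every object lies in some $\mathscr C_{w\leq n}$.

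Throughout this section $\Lambda=\Q$. A \emph{decomposition} of $M\in\DM_c(\X)$ is a cofiber sequence $L\to M\to M'$ with $L\in\sA(\X)$ and $M'\succeq1$.

\begin{Proposition}\label{prop:decomp}
Every constructible motive on every stack has a decomposition.
\end{Proposition}

\begin{proof}
\emph{Step 1. On a given stack it suffices to decompose the objects $M\succeq0$.} By Proposition \ref{prop:functors}, any constructible $M$ is $\succeq-a$ for some $a\geq0$. We induct on $a$. A decomposition of $M[a]$ gives $L_1[-a]\to M\to M_1$ with $M_1\succeq1-a$. If $a>0$, choose a decomposition $L_2\to M_1\to M'$. The fiber of $M\to M'$ is an extension of $L_2$ by $L_1[-a]$, so it lies in $\sA(\X)$.

\emph{Step 2. The stack $BH$ of Lemma \ref{lem:generic}.} Let $\pi:S'\to BH$ be the canonical chart and $h:BH\to S'$ the projection. Let $M\succeq0$. Choose a map $\alpha:Q\to\pi^*M$ in $\DM_c(S')$ such that $Q$ has weights $\leq0$ and the cofiber has weights $\geq1$. By Theorem \ref{thm:schemes}(2) and base change, $h^*Q\in\sA(BH)$.

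Since $\pi^*h^*Q=Q$, the counit gives a cofiber sequence $F\to\pi_\#Q\to h^*Q$. The pullback under $\pi$ of the second map is the augmentation $Q\otimes M(H)\to Q$. As $H\simeq\Gm^d\times\bA^e$, we get
\[
\pi^*F\simeq\bigoplus_{i=1}^d\bigl(Q\tw i[-i]\bigr)^{\oplus\binom di}.
\]
So $F\preceq-1$ by Lemma \ref{lem:local}, and $\Hom(F,M)=0$ by Proposition \ref{prop:orth}. The map $\pi_\#Q\to M$ adjoint to $\alpha$ therefore extends to a map $h^*Q\to M$. Its pullback under $\pi$ is $\alpha$. By Lemma \ref{lem:local} its cofiber is $\succeq1$.

\emph{Step 3. The stack $\U$ of Lemma \ref{lem:generic}.} Let $M\succeq0$ on $\U$, and let $p:BH\to\U$. By Step 2 there is a map $L\to p^!M$ with $L\in\sA(BH)$ and cofiber $\succeq1$. Then $p_*L=p_!L$ lies in $\sA(\U)$. By Lemma \ref{lem:proper}, the map $p_*L\to M$ gives a decomposition.

\emph{Step 4. Gluing.} Let $j:\U\to\X$ be any open immersion, with closed complement $i:\cZ\to\X$. Suppose that $j^*M$ has a decomposition $L_\U\to j^*M\to M_\U$, and that all constructible motives on $\cZ$ have one. Let $M_1$ be the cofiber of $j_!L_\U\to M$. Choose a decomposition $L_\cZ\to i^!M_1\to M_\cZ$, and let $M'$ be the cofiber of $i_*L_\cZ\to M_1$. Then $j^*M'\simeq M_\U$ and $i^!M'\simeq M_\cZ$, so $M'\succeq1$. The fiber of $M\to M'$ is an extension of $i_*L_\cZ$ by $j_!L_\U$. We obtain a decomposition of $M$ that restricts to the given one on $\U$.

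We may assume that $\X$ is reduced. The proposition now follows from Steps 1, 3 and 4 by Noetherian induction.
\end{proof}

The following statement contains Theorem \ref{thm:A}.

\begin{Theorem}\label{thm:main}
Let $\X$ be any stack.
\begin{enumerate}
\item The classes $\sA(\X)$ and $\{M\succeq0\}$ form a Chow weight structure $w_{\mathrm{Chow}}$ on $\DM_c(\X,\Q)$. It is bounded below. It restricts to every stable subcategory containing $\DM_{\aff}(\X)$, in particular to $\DM_{\gm}(\X,\Q)$.
\item The objects bounded above are exactly those of $\DM_{\aff}(\X)$. An object $M$ has weights $\leq0$ if and only if $M\in\DM_{\aff}(\X)$ and $M\preceq0$. Thus the heart consists of the objects of $\DM_{\aff}(\X)$ that are pure of weight $0$ on every chart.
\item If $\X$ has affine stabilizers, then $w_{\mathrm{Chow}}$ is bounded and $\DM_{\aff}(\X)=\DM_{\gm}(\X)=\DM_c(\X)$. Otherwise $1_\X$ is not bounded above.
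\item For representable $f$, the functors $f^*$ and $f_!$ preserve weights $\leq0$, and $f_*$ and $f^!$ preserve weights $\geq0$ on $\DM_c$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The two axioms are Corollary \ref{cor:orth} and Proposition \ref{prop:decomp}. The first term of a decomposition lies in $\DM_{\aff}(\X)$, so the weight structure restricts as stated. The rest of (1), and (4), follow from Proposition \ref{prop:functors} and the remarks after the definition of $\sA$. The objects bounded above form a thick subcategory. It contains the generators of $\DM_{\aff}(\X)$ and is contained in $\DM_{\aff}(\X)$. This is the first assertion of (2).

We prove (3). Suppose that $\X$ has affine stabilizers and $M\preceq0$. In a decomposition of $M$, the map $M\to M'$ vanishes by Proposition \ref{prop:orth}. So $M$ is a retract of $L$, and $M\in\sA(\X)$. Every constructible motive is $\preceq b$ for some $b$, so the weight structure is bounded.

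If $\X$ has a non-affine stabilizer, take $f:BG\to\X$ as in Lemma \ref{lem:point}. The object $P^{\otimes n}$ on $BG$ is pure on charts, so $f_*P^{\otimes n}[n]\succeq n$. By Corollary \ref{cor:nonzero}, $\Hom(1_\X,f_*P^{\otimes n}[n])\neq0$. So $1_\X$ does not have weights $\leq n-1$, for any $n\geq1$.

It remains to show that an object $M\in\DM_{\aff}(\X)$ with $M\preceq0$ lies in $\sA(\X)$. We use a nilpotence argument in the style of \cite[\S3]{Mat}. By stratifying, we may assume that $\X=\U$ is as in Lemma \ref{lem:generic}. A shift of $M$ has weights $\leq0$, so it is a retract of the first term of any of its decompositions. By Steps 1 and 3, $M$ therefore lies in the thick subcategory generated by the image of $p_*$.

Let $\epsilon:F\to1$ be the fiber of $1\to p_*1$. If $N$ is in the image of $p_*$, then $N\to p_*p^*N$ is a split monomorphism, so $\epsilon\otimes N=0$. The objects $N$ with $\epsilon^{\otimes n}\otimes N=0$ for some $n$ form a thick subcategory; in an extension the exponents add. So $\epsilon^{\otimes n}\otimes M=0$ for some $n$, and $M$ is a retract of the cofiber of this map. That cofiber is an iterated extension of the objects
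\[
p_*p^*(F^{\otimes i}\otimes M),\qquad 0\leq i<n.
\]
If $N\preceq0$, then the fiber $F\otimes N$ of $N\to p_*p^*N$ is $\preceq0$. So $p^*(F^{\otimes i}\otimes M)\preceq0$. This object lies in $\sA(BH)$ by the proof of (3). Since $p_*=p_!$, we conclude that $M\in\sA(\U)$.
\end{proof}

\begin{Example}
Let $A\neq0$ be an abelian variety over $k$, and let $p:\Spec k\to BA$. Then $p_\#1$ lies in the heart. The unit is pure on every chart, but its weights are unbounded above. Let $D$ be the cofiber of $p_\#1\to1$. Then $p^*D\simeq\widetilde M(A)[1]$, where $\widetilde M(A)$ is the reduced motive. So $D^{\otimes(n+1)}\succeq n+1$. The fiber of $1\to D^{\otimes(n+1)}$ is an iterated extension of the objects $p_\#\widetilde M(A)^{\otimes i}[i]$ for $0\leq i\leq n$. It is thus a weight truncation $w_{\leq n}1$.
\end{Example}

Quasi-compactness can be relaxed as well.

\begin{Corollary}
Let $\X$ be locally of finite type, and the union of open substacks $\U_1\subseteq\U_2\subseteq\cdots$ of finite type. Then $\lim_n\DM_c(\U_n,\Q)$ has a weight structure in which an object has weights $\leq0$, respectively $\geq0$, if and only if all its restrictions to the $\U_n$ do.
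\end{Corollary}

\begin{proof}
By Step 4 of Proposition \ref{prop:decomp}, a decomposition on $\U_n$ extends to $\U_{n+1}$. These decompositions assemble to one on $\X$. Let $M$ have weights $\leq0$ and $N$ weights $\geq1$. The groups $\Hom_{\U_n}(M,N)$ vanish. The restriction maps between the groups $\Hom_{\U_n}(M,N[-1])$ are surjective, because $\Hom(i^*M,i^!N)=0$ on $\U_{n+1}\setminus\U_n$ by Theorem \ref{thm:main}(4). The Milnor sequence gives $\Hom(M,N)=0$.
\end{proof}

\section{Chow motives}\label{sec:chow}

In this section $B=\Spec k$ with $k$ algebraically closed. The generators $f_*1_\Y\tw n$ of $\CM(\X,\Lambda)$ lie in $\sA(\X)$. They are also $\succeq0$, because $\Y$ is smooth and $f$ is proper.

\begin{Proposition}\label{prop:affine}
Suppose that $k$ has characteristic $0$ and that $\X$ has affine stabilizers. For any $\Lambda$, the category $\DM_{\gm}(\X,\Lambda)$ has a unique Chow weight structure. It is bounded, with heart $\CM(\X,\Lambda)$.
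\end{Proposition}

\begin{proof}
By Corollary \ref{cor:orth}, $\CM(\X)$ has connective mapping spectra. Bondarko's theorem \cite[Thm.~4.3.2]{Bon10} gives a bounded weight structure with heart $\CM(\X)$ on the thick subcategory $\mathscr T$ that it generates. Its two halves are the envelopes of the nonpositive and the nonnegative shifts of the heart, so it is a Chow weight structure. By Proposition \ref{prop:orth}, the halves of any Chow weight structure are given by the conditions $\preceq0$ and $\succeq0$. This gives uniqueness.

We show that $f_!1_\Y\in\mathscr T$ for every representable $f:\Y\to\X$. We induct on $\dim\Y$, which is bounded below for nonempty $\Y$. By localization we may replace $\Y$ by a dense open substack of $\Y_{\mathrm{red}}$. So we may assume that $\Y$ is smooth and irreducible. Let $\cZ$ be the reduced closure of its image. By \cite[Prop.~2.6]{HR}, we may also assume that $\Y$ maps to an open substack $[V/GL_n]\subseteq\cZ$ with $V$ quasi-affine. Then $\Y=[W/GL_n]$ for a smooth algebraic space $W$.

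After shrinking $\Y$, the space $W$ is a separated scheme. By Sumihiro's theorem \cite{Sum}, after shrinking again it has an equivariant immersion into the projective space of a representation. Thus $\Y$ is locally closed in $\mathbf P(\mathcal E)$ for a vector bundle $\mathcal E$ on $[V/GL_n]$. Extend $\mathcal E$ to a coherent sheaf on $\cZ$ \cite[Cor.~15.5]{LMB}, and let $\overline\Y$ be the closure of $\Y$ in its projectivization.

Resolution of singularities is functorial for smooth morphisms \cite[Ch.~3]{Kol}, so it applies to stacks. It gives a projective morphism $\Y'\to\overline\Y$ with $\Y'$ smooth which is an isomorphism over $\Y$. The pushforward of $1_{\Y'}$ lies in $\CM(\X)$. The complement $\Y'\setminus\Y$ has smaller dimension. Localization finishes the induction.
\end{proof}

\begin{Remark}\label{rem:comparison}
In \cite{AC}, geometric motives are generated by the $f_\#1(n)$ with $f$ smooth and quasi-projective. These lie in our $\DM_{\gm}$. Conversely, in characteristic $0$ and for stacks with affine diagonal, the category of \cite{AC} is stable under projective pushforward \cite[\S4.1]{AC}. The proof above shows that our category is generated by twists of pushforwards of the unit along composites of projective morphisms. So the two definitions agree in that setting.
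\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The category $\CM(\X,\Q)$ lies in the heart. Conversely, let $M$ be in the heart, and let $p:\X'\to\X$ be a proper representable surjection where $\X'$ has affine stabilizers. Choose a decomposition $L\to p^!M\to M'$. Both $p^!M$ and $M'[-1]$ are $\succeq0$, so $L$ lies in the heart for $\X'$. By Theorem \ref{thm:main}(3) and Proposition \ref{prop:affine}, that heart is $\CM(\X',\Q)$. Hence $p_*L\in\CM(\X,\Q)$.

By Lemma \ref{lem:proper}, the cofiber of $p_*L\to M$ is $\succeq1$. Since $M$ has weights $\leq0$, its map to this cofiber vanishes. So $M$ is a retract of $p_*L$.

Finally, if $\X=[Z/G]$, take $\X'=[Z/G_{\aff}]$, where $G_{\aff}$ is the largest connected affine subgroup of $G$. The quotient $G/G_{\aff}$ is proper.
\end{proof}

For classifying stacks the characteristic plays no role.

\begin{Corollary}\label{cor:BG}
Let $\Gamma$ be a group scheme of finite type over an algebraically closed field of any characteristic. The heart of $w_{\mathrm{Chow}}$ on $\DM_{\gm}(B\Gamma,\Q)$ is $\CM(B\Gamma,\Q)$.
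\end{Corollary}

\begin{proof}
In Lemma \ref{lem:generic} we can take $\U=B\Gamma$ and $S'=\Spec k$. Let $M$ be in the heart. Steps 2 and 3 of Proposition \ref{prop:decomp} exhibit $M$ as a retract of $p_*h^*Q$. Here $Q$ is a weight truncation of $\pi^*p^!M\succeq0$, so it is a Chow motive over $k$. Thus $h^*Q$ is a retract of a sum of twisted pushforwards of the unit from stacks $BH\times Z$, with $Z$ smooth and projective.
\end{proof}

\section{Integral coefficients}\label{sec:integral}

Let $B=\Spec k$ with $k$ algebraically closed of exponential characteristic $p$, and let $\Z[1/p]\subseteq\Lambda\subsetneq\Q$. Fix a prime $\ell$ that is not invertible in $\Lambda$.

The argument of Section \ref{sec:weights} breaks down here, since torsors under an abelian variety have unbounded index. We show that no other argument can succeed. The orthogonality axiom would force a certain group containing the class $x$ to be cotorsion. This would make the $\ell$-adic realization of $x$ torsion on charts, contrary to Lemma \ref{lem:xi}.

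\begin{Theorem}\label{thm:nogo}
Suppose that $\X$ has a non-affine stabilizer. Then no stable subcategory $\mathscr C$ with $\DM_{\gm}(\X,\Lambda)\subseteq\mathscr C\subseteq\DM_c(\X,\Lambda)$ admits a Chow weight structure.
\end{Theorem}

\begin{proof}
Suppose that $w$ is one. Take $(G,\varphi)$ and $f:BG\to\X$ as in Lemma \ref{lem:point}. By base change, the diagonal component of $BG\times_\X BG$ exhibits the identity as a direct summand of $f^*f_!$. So there are natural transformations
\[
\id\xrightarrow{\ \sigma\ }f^*f_!\xrightarrow{\ \kappa\ }\id,\qquad\kappa\sigma=\id,
\]
and they are compatible with the projection formula.

\emph{Step 1. A class $y$.} Let $V\to\X$ be a surjective chart with \v Cech nerve $V_\bullet$. Let $\check C\in\DM(\X,\Lambda)$ be the colimit of the motives of the $V_n$ over $\X$. By smooth descent, the map $\check C\to1$ becomes an equivalence after applying $-\otimes\Q$ or $\rho_r$.

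The scheme $V\times_\X BG$ is smooth over $k$, so every $J$-torsor on it has finite order. Indeed, this holds at the generic points, and rational sections extend by Weil's extension theorem. After replacing $\varphi$ by a nonzero multiple, we may apply Construction \ref{con:x} to this cover of $BG$. We obtain $x:f^*\check C\to P[1]$.

The objects $f_!1$ and $f_!P$ are geometric. Choose cofiber sequences
\[
N\to f_!1\xrightarrow{\ \delta\ }D,\qquad E\to f_!P\to N'
\]
with $N\in\mathscr C_{w\leq0}$, $D\in\mathscr C_{w\geq1}$, $E\in\mathscr C_{w\leq-1}$ and $N'\in\mathscr C_{w\geq0}$. Put $R=\Map(\check C\otimes N,N')$. Let $y\in H^1(R)$ be the composite
\[
\check C\otimes N\longrightarrow\check C\otimes f_!1\simeq f_!f^*\check C\xrightarrow{\ f_!x\ }f_!P[1]\longrightarrow N'[1].
\]

\emph{Step 2. We have $\Ext(\Q,H^1(R))=0$.} Since $\check C\otimes\Q\simeq1\otimes\Q$,
\[
\RHom_\Z(\Q,R)\simeq\Map(N\otimes\Q,N')\simeq\RHom_\Z(\Q,\Map(N,N')).
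\]
By orthogonality, $\Map(N,N')$ has no cohomology in positive degrees. So the right side has none in degrees $\geq2$. The group $\Ext(\Q,H^1(R))$ embeds in $H^2$ of the left side.

\emph{Step 3. Countability.} Put $W_r=\Hom(\rho_rN,\rho_rN'[1])$. Since $\rho_r\check C$ is the unit, realization gives a homomorphism
\[
\rho:H^1(R)\longrightarrow\prod_rW_r .
\]
We claim that its image is countable.

The objects $N|_V$ and $N'|_V$ are compact. So their realizations have cohomology sheaves in a finite range of degrees that does not depend on $r$. Hence there is an $s$, independent of $r$, such that $W_r$ injects into $H^1$ of the partial totalization $\Tot_{\leq s}\Map_{V_\bullet}(\rho_rN,\rho_rN')$. Let $b_n:V_n\to\Spec k$ be the structure maps, and put
\[
K=\Tot_{\leq s}\ b_{\bullet*}\underline{\Hom}(N|_{V_\bullet},N'|_{V_\bullet})\in\DM(k,\Lambda).
\]
This is a finite limit of compact objects, by \cite[Thm.~6.4]{CD15} and Proposition \ref{prop:functors}. So $K$ is compact. By the exchange transformations for $\rho_r$, the map from $H^1(R)$ to $H^1$ of the partial totalization above factors through
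\[
\Hom(1,K[1])\longrightarrow H^1(\rho_rK).
\]
It therefore suffices to show that $\Hom(1,K[1])$ has countable image in $\prod_rH^1(\rho_rK)$.

By continuity \cite[Thm.~5.11]{CD15}, $K$ comes from a compact object $K_0$ over a countable algebraically closed subfield $k_0\subseteq k$. Any class in $\Hom(1,K[1])$ comes from a class over a smooth connected $k_0$-variety $S$. Its realizations define sections of the constant sheaves $H^1(\rho_rK_0)$ on $S$. So they agree with the realizations of its specialization at a $k_0$-point of $S$. The group $\Hom(1,K_0[1])$ is countable, being built from finitely many higher Chow groups of $k_0$-varieties. This proves the claim.

\emph{Step 4. The element $\rho(y)$ has finite order.} The group $\widehat\Z/\Z$ is a $\Q$-vector space. So by Step 2, the homomorphism $\Z\to H^1(R)$ sending $1$ to $y$ extends to $\widehat\Z$. The group $W_r$ is killed by $\ell^r$, and $\widehat\Z/\ell^r=\Z/\ell^r$. Hence the composite $\widehat\Z\to\prod_rW_r$ is $e\mapsto e\cdot\rho(y)$. The image of $\rho$ thus contains $\Z_\ell\cdot\rho(y)$. By Step 3 this cyclic $\Z_\ell$-module is countable, so it is finite. Choose $m\geq1$ with $m\rho_r(y)=0$ for all $r$.

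\emph{Step 5. The contradiction.} Let $t:T\to BG$ be any smooth morphism from a scheme. Since $w$ is a Chow weight structure, $D\succeq1$ and $E\preceq-1$. So $t^*f^!D\succeq1$ and $t^*f^*E\preceq-1$. The objects $1_T$ and $P$ on $T$ are both $\preceq0$ and $\succeq0$. Proposition \ref{prop:orth} on $T$ gives
\[
\Hom(1_T,t^*f^!D)=0,\qquad\Hom(t^*f^*E,P)=0 .
\]

By naturality of $\sigma$, the map $f^*\delta\circ\sigma:1\to f^*D$ factors through the adjoint $1\to f^!D$ of $\delta$. So it vanishes on $T$, and $t^*\sigma$ lifts to a map $u:1_T\to t^*f^*N$. By the second vanishing, $t^*\kappa:t^*f^*f_!P\to P$ extends to a map $v:t^*f^*N'\to P$. Since $\kappa\circ f^*f_!x\circ\sigma=x$, we find
\[
t^*x=v[1]\circ t^*f^*y\circ(\id\otimes u).
\]
Apply $\rho_r$. By Step 4, $m\cdot t^*\xi_r=0$ for all $r$ and all $t$. This contradicts Lemma \ref{lem:xi} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
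The first assertion is Theorem \ref{thm:nogo}. For the second, combine it with Theorem \ref{thm:main} and Proposition \ref{prop:affine}.
\end{proof}

\end{document}
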